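\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ep}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\Te}{\mathrm{Term}}
\newcommand{\off}{(\R^d)^2\setminus\triangle}
\DeclareMathOperator{\dive}{div}

\title[A short proof of the Riesz-type mean-field limit]{A short proof of the mean-field limit\\ for Riesz-type singular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

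\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nguyen, Rosenzweig and Serfaty on mean-field convergence in modulated energy for first-order flows with a Riesz-type interaction of order $0\le s<d$. The singularity is removed by the heat flow, and the commutator is estimated by summing over pairs of dyadic frequencies. No result on Calder\'on commutators, no fractional Leibniz rule and no trace theorem is used. The proof needs fewer assumptions on the potential, asks only for a bounded limiting density with Lipschitz force field, and improves the original rate for every $s>0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goal and method}
Let $N$ particles $\ux_N=(x_1,\dots,x_N)$ start from distinct points of $\R^d$ and move according to
\begin{equation}\label{sys}
\dot x_i=\frac1N\sum_{j\ne i}\M\nabla\g(x_i-x_j),\qquad 1\le i\le N,
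\end{equation}
where the constant matrix $\M$ satisfies $\M\xi\cdot\xi\le0$ for all $\xi\in\R^d$. Gradient flows and Hamiltonian flows are both of this form. The potential $\g$ is modeled on $|x|^{-s}$ for $0<s<d$ and on $-\log|x|$ for $s=0$. It is called sub-Coulombic, Coulombic or super-Coulombic according as $s<d-2$, $s=d-2$ or $s>d-2$.

The mean-field problem is to show that the empirical measure $\mu_N^t\coloneqq\frac1N\sum_i\delta_{x_i^t}$ stays close to the solution of
\begin{equation}\label{limeq}
\partial_t\mu+\dive(u\mu)=0,\qquad u\coloneqq\M\nabla\g*\mu .
\end{equation}
Sub-Coulombic interactions were first treated in a Wasserstein distance \cite{Hau,CCH}. Duerinckx \cite{Due} and Serfaty \cite{Ser} reached the exact Coulombic and super-Coulombic kernels by using instead the \emph{modulated energy}
\begin{equation}\label{modenergy}
F_N(\ux_N,\mu)\coloneqq\int_{\off}\g(x-y)\,d(\mu_N-\mu)^{\otimes2}(x,y),
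\end{equation}
where $\triangle$ is the diagonal. Their method reduces the problem to a static inequality, to be used with $v=u^t$:
\begin{equation}\label{fi}
\Big|\int_{\off}\K_v\,d(\mu_N-\mu)^{\otimes2}\Big|\le C_v\big(F_N(\ux_N,\mu)+C_\mu N^{-\beta}\big),
\end{equation}
where
\[
\K_v(x,y)\coloneqq(v(x)-v(y))\cdot\nabla\g(x-y).
\]
Rosenzweig \cite{Ros20} recognized the left-hand side as the quadratic form of a commutator. From this viewpoint, Nguyen, Rosenzweig and Serfaty \cite[Theorem 1.1]{NRS} obtained the mean-field limit for all $0\le s<d$ and for a large class of potentials, which need not be homogeneous or radial.

Our goal is a simpler proof of their theorem. The original one smears the charges on spheres in a space $\R^{d+m}$ where the potential is superharmonic, and extends $v$ to that space by a trace theorem. It then bounds the commutator by an induction on $d-s$. This involves singular integrations by parts, the fractional Leibniz rule and, when $d-s$ is an even integer, the Christ--Journ\'e theorem \cite{CJ}. We keep the plan of \cite{NRS} (coercivity, commutator estimate, renormalization) and replace each of the three arguments.

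\begin{enumerate}
\item \emph{Coercivity.} We run the heat flow on the potential. Its rate of decrease is positive definite, bounded below everywhere, and large near the origin. These facts show that $F_N$ controls a Sobolev norm of the smoothed measure $\mu_N-\mu$, as well as the energy of close pairs. Both quantities live in $\R^d$, so $v$ never has to be extended.
\item \emph{Commutator estimate.} We split the density into dyadic frequency blocks. Neighboring blocks are handled by Schur's test. Distant blocks are handled by H\"older's inequality, with a geometric gain unless $s=d-2$. In that case the gain is replaced by an energy identity for the heat equation.
\item \emph{Renormalization.} One pointwise bound on the difference between $\K_v$ and its Gaussian average covers particle--particle and particle--background interactions together, for all $s$.
\end{enumerate}

\subsection{Assumptions and main result}
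Let $d\ge1$ and $0\le s<d$. We assume that $\g(x)=\G(x,0)$ for some integer $m\ge0$ and some even function $\G\in C^\infty(\R^{d+m}\setminus\{0\})$ such that
\begin{gather}
|\nabla^{\otimes k}\G(X)|\le A_k\big(|X|^{-s-k}+|\log|X||\,\indic_{s=k=0}\big)\qquad\forall k\ge0,\ X\ne0,\label{A1}\\
A^{-1}|\Xi|^{s-d-m}\le\hat\G(\Xi)\le A|\Xi|^{s-d-m}\qquad\forall\,\Xi\ne0,\label{A2}\\
\Delta\G\le0\quad\text{in the sense of distributions in some ball }B(0,r_0).\label{A3}
\end{gather}
These conditions are part of the definition of an admissible potential in \cite[Section 1.2]{NRS}, where $m=0$ if $s\le d-2$. The model potentials satisfy them whenever $d+m\ge s+2$.

\begin{theorem}\label{thm:main}
Assume \eqref{A1}--\eqref{A3}, and let
\begin{equation}\label{beta}
0<\beta<\min\Big\{\frac1{s+1},\,1-\frac sd\Big\}.
\end{equation}
Let $\mu\in L^\infty([0,T],\mathcal P(\R^d)\cap L^\infty(\R^d))$ solve \eqref{limeq}, and suppose that
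\begin{equation}\label{Lambda}
\Lambda\coloneqq
\begin{cases}
\|\mu\|_{L^\infty([0,T],L^\infty)},& s<d-2,\\
\|\nabla^{\otimes2}\g*\mu\|_{L^\infty([0,T],L^\infty)},& s\ge d-2,
\end{cases}
\end{equation}
is finite. When $s=0$, suppose in addition that $\int\log(1+|x|)\,d\mu^t<\infty$ for each $t$. Then every solution $\ux_N$ of \eqref{sys} satisfies
\begin{equation}\label{main}
F_N(\ux_N^t,\mu^t)\le\big(F_N(\ux_N^0,\mu^0)+C(1+\|\mu^0\|_{L^\infty})N^{-\beta}\big)\,e^{C|\M|(1+\Lambda)t}\qquad\forall t\in[0,T],
\end{equation}
where $C$ depends only on $d,s,m,\beta$ and the constants in \eqref{A1}--\eqref{A3}. If $F_N(\ux_N^0,\mu^0)\to0$ as $N\to\infty$, then $\mu_N^t\rightharpoonup\mu^t$ for every $t\in[0,T]$.
\end{theorem}

Solutions of \eqref{sys} are classical, hence free of collisions. Solutions of \eqref{limeq} are distributional, and we take the representative that is weakly continuous in time.

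\begin{remark}
Compared with \cite[Theorem 1.1]{NRS}, we do not assume the doubling condition, the Calder\'on--Zygmund condition, or the bound $|X||\nabla\G|+|X|^2|\nabla^{\otimes2}\G|\le C\G$. In the super-Coulombic case we also drop the H\"older and Sobolev conditions on $\nabla\g*\mu$ and the condition on $|\nabla|^{s-d}\nabla\mu$.

For $s>0$, the upper limit in \eqref{beta} exceeds the exponent $\frac{\min\{d-s,2\}}{\min\{d,s+2\}(s+1)}$ found in \cite[Section 5]{NRS}. For $s=0$, the proof below allows $N^{-\beta}$ to be replaced by $N^{-1}(1+\log N)$, which is the rate found there.
\end{remark}

\begin{remark}
For $s<d-2$, the growth rate in \eqref{main} involves $\|\mu^t\|_{L^\infty}$ at positive times. The statement in \cite{NRS} lists only $\|\mu^0\|_{L^\infty}$. However, that paper refers to its Section 5 for the exact dependence, and the bound proved there involves $\|\mu^t\|_{L^\infty}$ as ours does. The distinction disappears if $\dive u\ge0$, for instance when $\M$ is antisymmetric, or when $\M=-\mathbb I$ and $\g$ is a sub-Coulombic model potential.
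\end{remark}

\subsection{Comparison with other approaches}
Several proofs of \eqref{fi} have appeared since \cite{NRS}; see the survey \cite{Ros26}. Rosenzweig and Serfaty \cite{RS} obtain the optimal error $N^{s/d-1}$ for Lipschitz $v$ and the exact kernels with $s\ge d-2$, by means of the stress-energy tensor. Lee and Rose \cite{LR} extend this method to superpositions of Yukawa potentials. The stress-energy tensor gives the unrenormalized estimate very quickly, but it requires a representation of $\g$ through local operators.

The closest work to ours is that of Hess-Childs, Rosenzweig and Serfaty \cite{HRS}, who reach the optimal error for all $0\le s<d$. They write $\g$ as a superposition of dilated Bessel kernels and truncate the superposition. They then invoke the Kato--Ponce estimates of Li \cite{Li} and an extension representation for powers of $1-\Delta$. Their class of potentials differs from that of \cite{NRS}, and for $d\ge2$ their estimate involves more than $d/2$ derivatives of $v$.

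Nguyen and Serfaty \cite{NS} also smooth the empirical measure by heat kernels. They work with a different metric, for smooth limits and well-prepared data. None of these results contains \cite[Theorem 1.1]{NRS}. Conversely, we do not obtain the optimal error, although \eqref{beta} comes arbitrarily close to it when $s\ge d-1$. Nor do we consider the second-order estimates of \cite[Section 6]{NRS}, which play no role in the main theorem there.

To our knowledge the proof given here is new, but its ingredients have a history. Bounding a discrete energy from below by running the heat flow on the kernel goes back at least to Elkies \cite[Chapter VI]{Lang}. The splitting of $F_N$ into a positive definite part and an almost nonnegative short-range part is as in \cite{HRS}, and the control of close pairs by $F_N$ comes from \cite{Ser}. A Fourier proof of a commutator bound on the torus, for smoother fields, is due to Bresch, Jabin and Wang \cite{BJW}. Our frequency splitting is Bony's \cite{Bony}, as commonly used for transport equations \cite[Chapters 2--3]{BCD}. Lemma \ref{lem:heat} is a case of the Carleson measure estimate of Fefferman and Stein \cite{FS}, and its proof is a caloric version of the Green's formula argument known as Uchiyama's lemma (cf.\ \cite{PTW}). Lemma \ref{lem:dF} is the computation of \cite[Lemma 2.1]{Ser}.

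All of these steps are proved below. Apart from basic real and Fourier analysis, the only fact we quote is that a continuity equation with bounded Lipschitz velocity is solved by characteristics.

\subsection{Organization of the article}
Sections \ref{sec:ME}, \ref{sec:comm} and \ref{sec:rcomm} carry out steps (1), (2) and (3) above. Section \ref{sec:Gron} deduces Theorem \ref{thm:main}.

\subsection{Notation}
The constants $c,C>0$, and those implied by $\lesssim$, have the dependence stated in Theorem \ref{thm:main}. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$. We put $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and write $\psi(D)$ for the Fourier multiplier with symbol $\psi$ and $p_t$ for the kernel of $e^{t\Delta}$. Derivatives of $\g$ and $\G$ inside convolutions are distributional. We set
\[
a\coloneqq\frac{d-s}2,\qquad\|f\|_{\dot H^{\sigma}}^2\coloneqq(2\pi)^{-d}\int_{\R^d}|\xi|^{2\sigma}|\hat f(\xi)|^2d\xi .
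\]
By \eqref{beta} we may fix $0<\gamma<\min\{1,d-s\}$ with $\gamma/(s+\gamma)>\beta$. The smoothing scale is $\eta\coloneqq N^{-1/(s+\gamma)}\le1$, so that
\begin{equation}\label{eta}
\eta^\gamma+\frac{\eta^{-s}+|\log\eta|\,\indic_{s=0}}{N}\lesssim N^{-\beta}.
\end{equation}

\section{The modulated energy}\label{sec:ME}

In this section and in Section \ref{sec:rcomm}, $\ux_N$ is any configuration of distinct points and $\mu$ is any bounded probability density, with a finite logarithmic moment if $s=0$. We write $\nu\coloneqq\mu_N-\mu$. Since $s+\gamma<d$,
\begin{equation}\label{mubound}
\sup_x\int_{\R^d}|x-y|^{-s-\gamma}d\mu(y)\lesssim1+\|\mu\|_\infty .
\end{equation}

\subsection{Smoothing by the heat flow}
We first record that smoothing at scale $r$ cuts off the singularity at that scale.

\begin{lemma}\label{lem:moll}
Let $(H,n)$ be either $(\G,d+m)$ or $(\g,d)$. For $\psi\in\mathcal S(\R^n)$, $k\ge1$ and $r>0$,
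\[
|\psi(rD)\nabla^{\otimes k}H(X)|\le C_{\psi,k}\,(r+|X|)^{-s-k}\qquad\forall X\in\R^n .
\]
\end{lemma}

\begin{proof}
Fix $X$ and let $R=r+|X|$. After subtracting a constant, we may assume that $H$ vanishes somewhere on $\partial B(0,R)$. Integrating the gradient bound in \eqref{A1} along this sphere (or using evenness if $n=1$), and then along rays, gives
\[
|H(Y)|\lesssim R^{-s}+\int_{|Y|}^R\rho^{-s-1}d\rho\qquad\text{for }|Y|\le R.
\]
Let $\phi$ be a smooth cutoff at scale $R$, equal to $1$ on $B(0,R/4)$ and supported in $B(0,R/2)$. Then
\[
\|\phi H\|_1\lesssim R^{n-s},\qquad\|\nabla^{\otimes k}((1-\phi)H)\|_\infty\lesssim R^{-s-k}.
\]
The kernel $\kappa$ of $\psi(rD)$ satisfies $\|\kappa\|_1\lesssim1$ and, for $|Y|\le R/2$,
\[
|\nabla^{\otimes k}\kappa(X-Y)|\lesssim(r+|X-Y|)^{-n-k}\lesssim R^{-n-k}.
\]
So both terms of $\nabla^{\otimes k}\kappa*(\phi H)+\kappa*\nabla^{\otimes k}((1-\phi)H)$ are $O(R^{-s-k})$ at $X$.
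\end{proof}

Using the heat flow of $\R^{d+m}$, define the smoothed potential
\[
\g_r(x)\coloneqq(e^{r^2\Delta}\G)(x,0),\qquad x\in\R^d,\ r>0 .
\]
The next lemma is the only place where \eqref{A2} and \eqref{A3} are used.

\begin{lemma}\label{lem:gr}
The function $r\mapsto\g_r(0)$ is decreasing, and for all $r>0$ and $x\neq0$,
\begin{gather}
|\g(x)-\g_r(x)|\le Cr^\gamma|x|^{-s-\gamma},\label{up}\\
\g(x)-\g_r(x)\ge c|x|^{-s}\indic_{|x|\le cr}-Cr^\gamma,\label{low}\\
\int_{(\R^d)^2}\g_r(x-y)\,d\nu^{\otimes2}\ge c\|e^{r^2\Delta}\nu\|_{\dot H^{-a}(\R^d)}^2.\label{posdef}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi_t(x)\coloneqq-(\Delta e^{t\Delta}\G)(x,0)$, so that $\g-\g_r=\int_0^{r^2}\Phi_t\,dt$ away from the origin. Lemma \ref{lem:moll} gives
\begin{equation}\label{Phiup}
|\Phi_t(x)|\lesssim(\sqrt t+|x|)^{-s-2}\le t^{\gamma/2-1}|x|^{-s-\gamma},
\end{equation}
and \eqref{up} follows.

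By \eqref{A3} near the origin and \eqref{A1} away from it, $\Delta\G\le C$ on all of $\R^{d+m}$ in the sense of distributions. Hence $\Phi_t\ge-C$. Using this for $t\le1$ and the first bound in \eqref{Phiup} for $t\ge1$, we get
\begin{equation}\label{Philow}
\Phi_t\ge-Ct^{\gamma/2-1}\qquad\forall t>0 .
\end{equation}
Next, with $\Xi=(\xi,\zeta)\in\R^d\times\R^m$, Fourier inversion gives
\begin{equation}\label{PhiF}
\Phi_t(x)=(2\pi)^{-d-m}\int_{\R^{d+m}}\cos(x\cdot\xi)\,|\Xi|^2e^{-t|\Xi|^2}\hat\G(\Xi)\,d\Xi .
\end{equation}
There is no contribution from $\Xi=0$. Indeed, it would be a polynomial, whereas $\Delta e^{t\Delta}\G$ and the inverse transform of an integrable function both vanish at infinity. From \eqref{A2} and $\cos\vartheta\ge1-\vartheta^2/2$ we deduce
\[
\Phi_t(x)\ge ct^{-1-s/2}-C|x|^2t^{-2-s/2}.
\]
Thus there is a constant $C_0$ such that $\Phi_t(x)\gtrsim t^{-1-s/2}$ whenever $t\ge C_0|x|^2$. In particular $\g_r(0)$ is decreasing. If $2C_0|x|^2\le r^2$, the times $t\in[C_0|x|^2,2C_0|x|^2]$ contribute at least $c|x|^{-s}$ to $\int_0^{r^2}\Phi_t(x)\,dt$. Applying \eqref{Philow} at all other times proves \eqref{low}.

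Finally, integrating \eqref{PhiF} over $r^2\le t\le R^2$ yields
\[
\int_{(\R^d)^2}(\g_r-\g_R)(x-y)\,d\nu^{\otimes2}=(2\pi)^{-d-m}\int_{\R^{d+m}}\big(e^{-r^2|\Xi|^2}-e^{-R^2|\Xi|^2}\big)\hat\G(\Xi)\,|\hat\nu(\xi)|^2d\Xi .
\]
Let $R\to\infty$. As $\nu$ has mass zero, we may replace $\g_R$ by $\g_R-\g_R(0)$. By Lemma \ref{lem:moll},
\[
|\g_R(x)-\g_R(0)|\lesssim\int_0^{|x|}(R+\rho)^{-s-1}d\rho .
\]
So the contribution of $\g_R$ tends to zero by dominated convergence, using the logarithmic moment if $s=0$. The right-hand side converges monotonically. In the limit we apply \eqref{A2} and keep only the region $|\zeta|\le|\xi|$. This leaves at least $c\int_{\R^d}|\xi|^{s-d}e^{-2r^2|\xi|^2}|\hat\nu(\xi)|^2d\xi$, which is \eqref{posdef}.
\end{proof}

\subsection{Coercivity and control of close pairs}
The error made in smoothing the commutator will be measured by the weight
\[
w(x)\coloneqq|x|^{-s}\min\{1,\eta/|x|\}.
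\]

\begin{proposition}\label{prop:coer}
We have
\begin{equation}\label{coer}
\|e^{\eta^2\Delta}\nu\|_{\dot H^{-a}}^2+\int_{\off}w(x-y)\,d(\mu_N+\mu)^{\otimes2}\le C\big(F_N(\ux_N,\mu)+C(1+\|\mu\|_\infty)N^{-\beta}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $r\ge\eta$. The diagonal has mass $1/N$ for $\nu^{\otimes2}$, so
\[
F_N(\ux_N,\mu)+\frac{\g_r(0)}N=\int_{(\R^d)^2}\g_r(x-y)\,d\nu^{\otimes2}+\int_{\off}(\g-\g_r)(x-y)\,d\nu^{\otimes2}.
\]
On the left, $\g_r(0)\le\g_\eta(0)\le CN^{1-\beta}$ by \eqref{A1} with $k=0$ and \eqref{eta}. On the right, we apply \eqref{posdef} to the first integral. In the second, we apply \eqref{low} to the part $\mu_N\otimes\mu_N$, and \eqref{up} with \eqref{mubound} to the parts containing $\mu$. The result is
\[
c\|e^{r^2\Delta}\nu\|_{\dot H^{-a}}^2+\frac c{N^2}\sum_{i\ne j}\frac{\indic_{|x_i-x_j|\le cr}}{|x_i-x_j|^s}\le F_N(\ux_N,\mu)+C(1+\|\mu\|_\infty)(N^{-\beta}+r^\gamma).
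\]
The choice $r=\eta$ bounds the first term in \eqref{coer}.

Now discard the Sobolev norm and integrate against the probability measure $\eta r^{-2}dr$ on $[\eta,\infty)$. The indicator of $|x|\le cr$ averages to $\min\{1,c\eta/|x|\}$, and $r^\gamma$ averages to $\eta^\gamma/(1-\gamma)$. This bounds $N^{-2}\sum_{i\ne j}w(x_i-x_j)$. The remaining terms in \eqref{coer} contain $\mu$, and are bounded using $w(x)\le\eta^\gamma|x|^{-s-\gamma}$ and \eqref{mubound}.
\end{proof}

\section{The commutator estimate}\label{sec:comm}

From now on we work in $\R^d$. In this section we use only that $\g$ is even and inherits the bounds \eqref{A1}. The following lemma is needed only when $s=d-2$.

\begin{lemma}\label{lem:heat}
Let $b\in L^\infty(\R^d)$ and $h\in L^2(\R^d)$ be real-valued. Then
\[
\int_0^\infty\!\!\int_{\R^d}|\nabla e^{t\Delta}b|^2\,|e^{t\Delta}h|^2\,dx\,dt\le8\|b\|_\infty^2\|h\|_2^2 .
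\]
\end{lemma}

\begin{proof}
Write $B=e^{t\Delta}b$ and $H=e^{t\Delta}h$. For $t>0$, an integration by parts and the inequality $8XY\le X^2+16Y^2$ give
\begin{align*}
\frac d{dt}\int B^2H^2&=-2\int\big(|\nabla B|^2H^2+4BH\,\nabla B\cdot\nabla H+B^2|\nabla H|^2\big)\\
&\le-\int|\nabla B|^2H^2+14\|b\|_\infty^2\int|\nabla H|^2 .
\end{align*}
Integrate in $t$, using $0\le\int B^2H^2\le\|b\|_\infty^2\|h\|_2^2$ and $\int_0^\infty\|\nabla H\|_2^2\,dt=\frac12\|h\|_2^2$.
\end{proof}

Fix a real, even $\theta\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{\frac18\le|\xi|\le8\}$. For a bounded Lipschitz vector field $v$ and $j\in\Z$, put
\[
v_j\coloneqq\theta(2^{-j}D)v,\qquad\Gamma_j\coloneqq\theta(2^{-j}D)\nabla\g .
\]
The kernel $\Gamma_j$ is odd. Writing $\theta(\xi)=|\xi|^{2d}\psi(\xi)$ and applying Lemma \ref{lem:moll} with $k=2d+1$, we find $|\Gamma_j(x)|\lesssim2^{j(s+1)}(1+2^j|x|)^{-2d-1}$. Therefore
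\begin{equation}\label{Gamma}
\big\||x|\Gamma_j\big\|_1\lesssim2^{-2aj},\qquad\|\Gamma_j\|_\ell\lesssim2^{j(s+1-d/\ell)}\quad(1\le\ell\le\infty).
\end{equation}
Let $p\coloneqq\max\{2,\frac d{d-s-2}\}$ if $s<d-2$, and $p\coloneqq\infty$ otherwise. We measure $v$ by
\[
[v]\coloneqq\|\nabla v\|_\infty+\indic_{s<d-2}\,\sup_{j\in\Z}2^{j(1+d/p)}\|v_j\|_p .
\]
The kernel of $\theta(D)$ has mean zero, so for every $s$ we have
\begin{equation}\label{vj}
\|v_j\|_\infty\lesssim2^{-j}[v],\qquad\|v_j\|_p\lesssim2^{-j(1+d/p)}[v].
\end{equation}

\begin{proposition}\label{prop:comm}
Let $v$ be bounded and Lipschitz, with $[v]<\infty$. For every real $f\in L^1\cap L^2(\R^d)$ with $\int f=0$,
\[
\Big|\int_{(\R^d)^2}\K_v(x,y)f(x)f(y)\,dx\,dy\Big|\le C[v]\,\|f\|_{\dot H^{-a}}^2 .
\]
\end{proposition}

\begin{proof}
We may assume that $[v]=1$. Choose a real, even $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and set
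\[
f_j\coloneqq\big(\chi(2^{-j}D)-\chi(2^{1-j}D)\big)f,\qquad E_j\coloneqq\nabla\g*f_j,\qquad c_j\coloneqq2^{-aj}\|f_j\|_2 .
\]
Both $f_j$ and $E_j$ have Fourier support in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and $\sum_jc_j^2\lesssim\|f\|_{\dot H^{-a}}^2$.

As $f$ has mean zero, $\sum_{|j|\le J}f_j\to f$ in $L^1\cap L^2$. The quadratic form is continuous on that space, because $|\K_v|\lesssim|x-y|^{-s}$ and $|\cdot|^{-s}\in L^1+L^\infty$. We may therefore replace $f_j$ by $0$ for $|j|>J$, and it suffices to bound the form at $\sum_jf_j$ by $C\sum_jc_j^2$ uniformly in $J$.

Since $\g$ is even, its distributional gradient is the principal value of its pointwise gradient. Since $f_k$ is integrable and Lipschitz, $\int_{|x-y|>\ep}\nabla\g(x-y)f_k(y)\,dy\to E_k(x)$ uniformly as $\ep\to0$. Separating $v(x)$ from $v(y)$ on $\{|x-y|>\ep\}$ and passing to the limit, we obtain
\[
\int_{(\R^d)^2}\K_v(x,y)f_j(x)f_k(y)\,dx\,dy=I_{jk}+I_{kj},\qquad I_{jk}\coloneqq\int_{\R^d}f_j\,v\cdot E_k\,dx .
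\]
So we have to bound $\sum_{j,k}I_{jk}$. Define $q$ by $\frac1p+\frac1q=\frac12$. We have $E_k=\Gamma_k*f_k$, so \eqref{Gamma} and Young's inequality give
\begin{equation}\label{Ek}
\|E_k\|_2\lesssim2^{(1-a)k}c_k,\qquad\|E_k\|_q\lesssim2^{\delta k}c_k,\qquad\text{where }\delta\coloneqq1-a+\frac dp .
\end{equation}

\medskip\noindent
\textbf{Neighboring frequencies.}
If $|j-k|\le2$, then $E_j=\Gamma_j*f_j$ and $E_k=\Gamma_j*f_k$ with the same odd kernel. Hence
\begin{align*}
|I_{jk}+I_{kj}|&=\Big|\int_{(\R^d)^2}(v(x)-v(y))\cdot\Gamma_j(x-y)f_j(x)f_k(y)\,dx\,dy\Big|\\
&\le\big\||x|\Gamma_j\big\|_1\|f_j\|_2\|f_k\|_2\lesssim c_jc_k .
\end{align*}
These pairs contribute $O(\sum_jc_j^2)$.

\medskip\noindent
\textbf{Distant frequencies.}
If $|j-k|\ge3$ and $l=\max\{j,k\}$, the integrable function $f_jE_k$ has Fourier support in $\{2^{l-2}\le|\xi|\le2^{l+2}\}$. We may thus replace $v$ by $v_l$ in $I_{jk}$. By \eqref{vj} and \eqref{Ek},
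\begin{align}
|I_{jk}|&\le\|f_j\|_2\|v_k\|_\infty\|E_k\|_2\lesssim2^{-a(k-j)}c_jc_k&&\text{if }k\ge j+3,\label{lowhigh}\\
|I_{jk}|&\le\|f_j\|_2\|v_j\|_p\|E_k\|_q\lesssim2^{-\delta(j-k)}c_jc_k&&\text{if }j\ge k+3.\label{highlow}
\end{align}
We always have $a>0$. Moreover, $\delta=1-a>0$ if $s>d-2$, and $\delta=\min\{a-1,1+\frac s2\}>0$ if $s<d-2$. Using $2c_jc_k\le c_j^2+c_k^2$ and summing geometric series, we obtain the proposition for $s\ne d-2$.

\medskip\noindent
\textbf{The Coulombic case.}
Here $a=1$ and $\delta=0$, and only the pairs in \eqref{highlow} remain to be summed. Let $E\coloneqq\sum_kE_k$ and $E^{(j)}\coloneqq\sum_{k\le j-3}E_k$. Those pairs contribute $\sum_j\int f_j\,v_j\cdot E^{(j)}$, so by the Cauchy--Schwarz inequality it is enough to prove
\begin{equation}\label{para}
\sum_j4^j\|v_j\cdot E^{(j)}\|_2^2\lesssim\sum_jc_j^2 .
\end{equation}
We do so by replacing both factors with solutions of the heat equation.

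Let $t\in[4^{-j},4^{1-j}]$ and $V_t\coloneqq\sqrt t\,\Delta e^{t\Delta}v$, so that $\|V_t\|_\infty\lesssim\|\nabla v\|_\infty=1$. Then
\[
2^jv_j=\kappa*V_t,\qquad\hat\kappa(\xi)\coloneqq-\frac{2^j\theta(2^{-j}\xi)e^{t|\xi|^2}}{\sqrt t\,|\xi|^2}.
\]
The functions $\hat\kappa(2^j\cdot)$ range over a bounded subset of $C_c^\infty$, and hence $\int(1+2^j|z|)|\kappa(z)|\,dz\lesssim1$.

On the Fourier support of $E_k$ we have $|e^{iz\cdot\xi}-e^{-t|\xi|^2}|\lesssim(1+2^j|z|)2^{k-j}$ if $k\le j-3$, and $e^{-t|\xi|^2}\lesssim2^{j-k}$ otherwise. By Plancherel's theorem and \eqref{Ek},
\[
\|E^{(j)}(\cdot+z)-e^{t\Delta}E\|_2\lesssim(1+2^j|z|)\,\tilde c_j,\qquad\tilde c_j\coloneqq\sum_k2^{-|j-k|}c_k .
\]
Minkowski's inequality now gives
\[
2^j\|v_j\cdot E^{(j)}\|_2\le\int_{\R^d}|\kappa(z)|\,\|V_t\cdot E^{(j)}(\cdot+z)\|_2\,dz\lesssim\|V_t\cdot e^{t\Delta}E\|_2+\tilde c_j .
\]
Square this, integrate against $dt/t$ over $[4^{-j},4^{1-j}]$, and sum over $j$. Applying Lemma \ref{lem:heat} to the components of $\nabla v$ and $E$, we find
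\[
\sum_j4^j\|v_j\cdot E^{(j)}\|_2^2\lesssim\int_0^\infty\!\!\int_{\R^d}|\nabla e^{t\Delta}\nabla v|^2|e^{t\Delta}E|^2\,dx\,dt+\sum_j\tilde c_j^{\,2}\lesssim\|E\|_2^2+\sum_jc_j^2 .
\]
The Fourier supports of the $E_k$ have bounded overlap, so $\|E\|_2^2\lesssim\sum_kc_k^2$. This proves \eqref{para}.
\end{proof}

\section{Renormalization of the commutator estimate}\label{sec:rcomm}

We can now prove \eqref{fi}.

\begin{proposition}\label{prop:rcomm}
Let $\ux_N$, $\mu$ and $\nu=\mu_N-\mu$ be as in Section \ref{sec:ME}, and let $v$ be bounded and Lipschitz, with $[v]<\infty$. Then
\[
\Big|\int_{\off}\K_v\,d\nu^{\otimes2}\Big|\le C[v]\big(F_N(\ux_N,\mu)+C(1+\|\mu\|_\infty)N^{-\beta}\big).
\]
\end{proposition}

\begin{proof}
Assume again that $[v]=1$. Off the diagonal, $\K\coloneqq\K_v$ is locally Lipschitz, with
\begin{equation}\label{Kbounds}
|\K(x,y)|\lesssim|x-y|^{-s},\qquad|\nabla\K(x,y)|\lesssim|x-y|^{-s-1}.
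\end{equation}
Let $\K^\eta\coloneqq e^{\eta^2(\Delta_x+\Delta_y)}\K$. We claim that
\begin{equation}\label{Kdiff}
|\K^\eta|\lesssim\eta^{-s},\qquad|\K(x,y)-\K^\eta(x,y)|\lesssim w(x-y)\quad\text{for }x\ne y .
\end{equation}

Note first that
\begin{equation}\label{heatRiesz}
(p_t*|\cdot|^{-s})(x)\lesssim(\sqrt t+|x|)^{-s}.
\end{equation}
Indeed, with $R=\sqrt t+|x|$, we have $p_t(x-y)\lesssim R^{-d}$ for $|y|\le R/2$, and $|y|^{-s}\lesssim R^{-s}$ elsewhere. Together with \eqref{Kbounds}, this gives the first bound in \eqref{Kdiff}.

For the second, let $z=x-y$ and $h=(h_1,h_2)\in\R^{2d}$. By the gradient bound in \eqref{Kbounds} if $|h|\le|z|/4$, and by the size bound otherwise,
\[
|\K(x+h_1,y+h_2)-\K(x,y)|\lesssim\min\{1,|h|/|z|\}\big(|z|^{-s}+|z+h_1-h_2|^{-s}\big).
\]
The heat kernel of $\R^{2d}$ satisfies
\[
\min\{1,|h|/|z|\}\,p_{\eta^2}(h)\le\min\{1,\eta/|z|\}(1+|h|/\eta)\,p_{\eta^2}(h)\lesssim\min\{1,\eta/|z|\}\,p_{2\eta^2}(h).
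\]
Under $p_{2\eta^2}(h)\,dh$, the difference $h_1-h_2$ has density $p_{4\eta^2}$ on $\R^d$. Integrating in $h$ and using \eqref{heatRiesz} therefore proves the claim.

Now let $f\coloneqq e^{\eta^2\Delta}\nu$, which belongs to $L^1\cap L^2$ and has mean zero. By Fubini's theorem, the integral to be estimated is $\Te_1+\Te_2+\Te_3$, where
\begin{align*}
\Te_1&\coloneqq\int_{(\R^d)^2}\K^\eta\,d\nu^{\otimes2}=\int_{(\R^d)^2}\K(x,y)f(x)f(y)\,dx\,dy,\\
\Te_2&\coloneqq\int_{\off}(\K-\K^\eta)\,d\nu^{\otimes2},\qquad\Te_3\coloneqq-\frac1{N^2}\sum_{i=1}^N\K^\eta(x_i,x_i).
\end{align*}
By Proposition \ref{prop:comm} and \eqref{Kdiff}, $|\Te_1|+|\Te_2|$ is at most a constant times the left-hand side of \eqref{coer}. By \eqref{Kdiff} and \eqref{eta}, $|\Te_3|\lesssim\eta^{-s}/N\lesssim N^{-\beta}$. Proposition \ref{prop:coer} concludes the proof.
\end{proof}

\section{Gronwall argument}\label{sec:Gron}

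Let $\mu$ and $\ux_N$ be as in Theorem \ref{thm:main}, and write $F(t)\coloneqq F_N(\ux_N^t,\mu^t)$ and $\nu^t\coloneqq\mu_N^t-\mu^t$.

\subsection{The limiting velocity}
We first check that, for almost every $t$,
\begin{equation}\label{ubound}
\|\nabla\g*\mu^t\|_\infty+[\nabla\g*\mu^t]\lesssim1+\Lambda .
\end{equation}
If $s\ge d-2$, the bound on the second term is the hypothesis. If $s<d-2$, then $\nabla^{\otimes2}\g\in L^1+L^\infty$, which gives the Lipschitz bound. In that case let $p_0=\frac d{d-s-2}\in(1,p]$, and define $\ell$ by $1+\frac1p=\frac1\ell+\frac1{p_0}$. By \eqref{Gamma} and Young's inequality,
\[
\|\Gamma_j*\mu^t\|_p\lesssim2^{j(s+1-d/\ell)}\|\mu^t\|_{p_0}\le2^{-j(1+d/p)}(1+\Lambda),
\]
as required. For the first term in \eqref{ubound}, note that $\|e^{\Delta}\nabla\g*\mu^t\|_\infty\lesssim1$ by Lemma \ref{lem:moll}, and that $\|v-e^\Delta v\|_\infty\lesssim\|\nabla v\|_\infty$ for any Lipschitz $v$.

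Thus $u$ is bounded and $[u^t]\le L\coloneqq C|\M|(1+\Lambda)$. A weakly continuous curve of probability measures that solves a continuity equation with velocity in $L^\infty([0,T],W^{1,\infty})$ is the push-forward of its initial value by the flow \cite[Section 8.1]{AGS}. Here the inverse of the flow is $e^{Lt}$-Lipschitz, so
\begin{equation}\label{mut}
\|\mu^t\|_\infty\le e^{dLt}\|\mu^0\|_\infty .
\end{equation}

\subsection{Evolution of the modulated energy}

\begin{lemma}\label{lem:dF}
For every $t\in[0,T]$,
\[
F(t)\le F(0)+\int_0^t\int_{\off}\K_{u^\tau}\,d(\nu^\tau)^{\otimes2}\,d\tau .
\]
\end{lemma}

\begin{proof}
The system \eqref{sys} can be written as
\[
\dot x_i=u(x_i)+\M e_i,\qquad e_i\coloneqq\frac1N\sum_{j\ne i}\nabla\g(x_i-x_j)-\nabla\g*\mu(x_i).
\]
Let $\g^\ep$ be the convolution of $\g$ with an even, compactly supported mollifier at scale $\ep$. By Lemma \ref{lem:moll}, $|\nabla\g^\ep(x)|\lesssim(\ep+|x|)^{-s-1}$. Define $F^\ep$ as $F$, with $\g^\ep$ in place of $\g$ and the dynamics unchanged. Then $F^\ep=\int\g^\ep(x-y)\,d\nu^{\otimes2}-\g^\ep(0)/N$. Differentiating along the trajectories and the flow of $u$, and using that $\nabla\g^\ep$ is odd, we get for almost every time
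\[
\frac{dF^\ep}{dt}=\int_{\off}(u(x)-u(y))\cdot\nabla\g^\ep(x-y)\,d\nu^{\otimes2}+\frac2N\sum_{i=1}^N(\nabla\g^\ep*\nu)(x_i)\cdot\M e_i .
\]

Integrate in time and let $\ep\to0$ with $N$ fixed. The distances between particles are bounded below on $[0,T]$. The first integrand is $O(L|x-y|^{-s})$, so dominated convergence applies to it. Since $\nabla\g^\ep(0)=0$ and $\nabla\g*\mu$ is bounded and Lipschitz, $(\nabla\g^\ep*\nu)(x_i)\to e_i$ boundedly, and $e_i\cdot\M e_i\le0$. Finally, $F^\ep\to F$ at each time, because $\g^\ep-\g\to0$ in $L^1(B(0,1))$ and uniformly outside any neighborhood of the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega(t)\coloneqq C_*(1+\|\mu^0\|_\infty)e^{dLt}N^{-\beta}$, with $C_*$ large. By \eqref{mut} and Proposition \ref{prop:coer}, $F+\omega\ge0$. By Lemma \ref{lem:dF} and Proposition \ref{prop:rcomm},
\[
F(t)\le F(0)+CL\int_0^t(F+\omega)\,d\tau .
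\]
The bounded function $Y\coloneqq F+2\omega$ dominates both $F+\omega$ and $\omega$, and $\omega'=dL\omega$. Therefore
\[
Y(t)\le Y(0)+(C+2d)L\int_0^tY\,d\tau .
\]
Gronwall's lemma gives $F(t)\le Y(t)\le Y(0)e^{(C+2d)Lt}$, which is \eqref{main}.

Suppose now that $F(0)\to0$ as $N\to\infty$, and let $\hat\varphi\in C_c^\infty(\R^d)$. Since $\eta\le1$, Proposition \ref{prop:coer} yields
\[
\Big|\int_{\R^d}\varphi\,d\nu^t\Big|\le\|e^{-\eta^2\Delta}\varphi\|_{\dot H^a}\|e^{\eta^2\Delta}\nu^t\|_{\dot H^{-a}}\le C_\varphi\,Y(t)^{1/2}\longrightarrow0 .
\]
Such $\varphi$ are dense in $C_0(\R^d)$, and $\mu_N^t$ and $\mu^t$ are probability measures. Hence $\mu_N^t\rightharpoonup\mu^t$.
\end{proof}

\end{document}
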